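\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ext}[1]{{\textstyle\bigwedge}^{#1}}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\begin{document}

\title[Harmonic cochains for $\SO(n,1)$]{Harmonic cochains and the cohomology of the Weil representation of $\SO(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bergeron, Millson and Ralston that computes the groups $H^\bullet\big(\mathfrak{so}(n,1),\SO(n);\cP(V^k)\big)$, where $\cP(V^k)$ is the polynomial Fock model of the Weil representation. We write the Laplacian of the leading part of the differential as a sum of three nonnegative operators. It follows that each class has a unique harmonic representative, and the harmonic cochains can be written down directly. The proof uses only elementary algebra and the First Main Theorem for the orthogonal group.
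\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n,k\geq 1$, let $V=\R^{n,1}$, and put $K=\SO(n)$. The Lie algebra $\mathfrak{so}(n,1)$ acts on the space $\cP(V^k)$ of polynomial multiples of the Gaussian $\varphi_{0,k}$ on $V^k$. In the Fock model this space becomes the ring $\cP_k$ of polynomials in an $n\times k$ matrix $Z$ and a vector $w=(w_1,\ldots,w_k)$, and $\varphi_{0,k}$ becomes $1$. We write $\cS_k$ for the ring of $\OO(n)$-invariants in $\cP_k$ and $\cR_k$ for the subring of those not involving $w$. The quadrics $q_\alpha$ and the cubics $c_j$ are defined in Equation \eqref{qc}. The form $\vol$ and the cocycle $\varphi_k$ of Kudla and Millson \cite{KM} are defined in Equation \eqref{forms}. We abbreviate
\[
H^\ell=H^\ell\big(\mathfrak{so}(n,1),\SO(n);\cP(V^k)\big).
\]
Our purpose is to give a new proof of the following result of Bergeron, Millson and Ralston, \cite{BMR}, Theorem 1.1.

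\begin{thm}\label{main}
\hfill
\begin{enumerate}
\item For $k<n$ we have $H^\ell=0$ unless $\ell=k$ or $\ell=n$, and
\[
H^k\cong\cR_k\varphi_k,\qquad H^n\cong\cS_k/(c_1,\ldots,c_k)\,\varphi_{0,k}\vol .
\]
\item For $k=n$ we have $H^\ell=0$ unless $\ell=n$, and
\[
H^n\cong\cR_k\varphi_k\oplus\cS_k/(c_1,\ldots,c_k)\,\varphi_{0,k}\vol .
\]
\item For $k>n$ we have $H^\ell=0$ unless $\ell=n$, and
\[
H^n\cong\big(\cP_k/(q_1,\ldots,q_n)\big)^K\varphi_{0,k}\vol .
\]
\end{enumerate}
\end{thm}

The isomorphisms are explicit. An element of $\cR_k\varphi_k$ is a cocycle and corresponds to its own class. The residue of a polynomial $f$ in one of the quotient rings corresponds to the class of $f^\circ\vol$, where $f^\circ$ is the component of $f$ orthogonal to the ideal $(q_1,\ldots,q_n)$; see also Remark \ref{lifts}.

We now describe the proof. Let $-D$ be the part of the differential $d$ that raises polynomial degree, and let $\varphi^{(i)}$ be the $1$-form given by the $i$-th column of $Z$. Two commutation relations show that every $\ell$-cochain $\psi$ satisfies
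\begin{equation}\label{W}
\|D\psi\|^2+\|D^*\psi\|^2=\sum_{\alpha=1}^n\|q_\alpha^*\psi\|^2+\sum_{i=1}^k\|\varphi^{(i)}\wedge\psi\|^2+(n-\ell)\sum_{i=1}^k\Big\|\frac{\partial\psi}{\partial w_i}\Big\|^2 .
\end{equation}
Call $\psi$ harmonic if the left side vanishes. Then every term on the right vanishes. The vanishing of the first sum shows that $\psi$ is closed for the full differential $d$, and this leads to the following theorem.

\begin{thm}\label{hodge}
Harmonic cochains are cocycles, and every class in $H^\ell$ contains exactly one harmonic cochain.
\end{thm}

For $\ell<n$, the vanishing of the other two sums says that $\psi$ does not involve $w$ and is annihilated by every $\varphi^{(i)}$. By $K$-invariance it is then a multiple of $\varphi_k$. For $\ell=n$, the harmonic cochains are the invariants orthogonal to $(q_1,\ldots,q_n)$. This accounts for Theorem \ref{main}.

We next compare this with earlier work. The proof in \cite{BMR} first finds a basis for the cochains, using the work of Kashiwara--Vergne and Howe on harmonic polynomials, and splits the complex in two. It then constructs a spectral sequence and evaluates it on three Koszul complexes, attached to the regular sequences $(w_i)$, $(c_j)$ and $(q_\alpha)$, with separate arguments for $k<n$ and $k\geq n$. Ralston's thesis \cite{R} follows the same route and has partial results for $\SO(p,q)$. The idea of comparing $d$ with the Koszul differential $D$ is taken from \cite{BMR}, and the induction in Section \ref{hodgesection} is what remains of their spectral sequence. Equation \eqref{W} replaces the other steps: we need no basis for the cochains and no regular sequence. No result of \cite{BMR} is used.

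The computation of Lie algebra cohomology by a Laplacian on finite-dimensional spaces goes back to Kostant \cite{K}. In fact the $q_\alpha$ give the action of an abelian nilradical in the complexification of $\mathfrak{u}(n,1)$, so $D$ is a differential of Kostant's type; for such cohomology with coefficients in oscillator and unitary highest weight modules, see \cite{A} and \cite{E}. Equation \eqref{W} is an identity of Bochner--Nakano type. A close precedent for the method is \cite{FGT}, Section 3, where the Laplacian of a different Koszul complex is written as a sum of nonnegative operators. We do not know of an earlier use of this method for Theorem \ref{main}.

Our proof of \eqref{W} uses that $V$ has only one negative direction, and we make no claim for general $\SO(p,q)$. The separate results of \cite{BMR} on $L^2(V^k)$ coefficients are not treated here.

\section{The relative Lie algebra complex}\label{notation}

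Throughout, $\alpha,\beta$ run from $1$ to $n$ and $i,j$ run from $1$ to $k$. Let $x_{\alpha i},t_i$ be the standard coordinates on $V^k$, so that $\varphi_{0,k}=\exp\big(-\frac12\sum x_{\alpha i}^2-\frac12\sum t_i^2\big)$. Let $\mathfrak{p}$ be the complexified Cartan complement of $\mathfrak{so}(n)$ in $\mathfrak{so}(n,1)$. As an $\OO(n)$-module $\mathfrak{p}^*$ is $\C^n$, with standard basis $\omega_1,\ldots,\omega_n$. We write $A_\alpha$ for the operator $\omega_\alpha\wedge{}$. The groups $H^\ell$ are the cohomology of $\big(\ext{\bullet}\mathfrak{p}^*\otimes\cP(V^k)\big)^K$ with the differential
\[
d=\sum_{\alpha,i}A_\alpha\Big(x_{\alpha i}\frac{\partial}{\partial t_i}+t_i\frac{\partial}{\partial x_{\alpha i}}\Big).
\]

\subsection{The complex in the Fock model}\label{fock}
Let $\cP_k=\C[z_{\alpha i},w_i]$ and let $z_1,\ldots,z_k$ be the columns of $Z=(z_{\alpha i})$. The group $\OO(n)$ acts on the columns and fixes $w$. With $(\ ,\ )$ the standard bilinear form on $\C^n$, put
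\begin{equation}\label{qc}
q_\alpha=\sum_i z_{\alpha i}w_i,\qquad c_j=\sum_i(z_i,z_j)w_i=\sum_\alpha z_{\alpha j}q_\alpha ,
\end{equation}
\begin{equation}\label{forms}
\varphi^{(i)}=\sum_\alpha z_{\alpha i}\omega_\alpha,\qquad \varphi_k=\varphi^{(1)}\wedge\cdots\wedge\varphi^{(k)},\qquad \vol=\omega_1\wedge\cdots\wedge\omega_n .
\end{equation}

For each coordinate $x$ on $V^k$ set $a_x^{\pm}=(x\mp\partial/\partial x)/\sqrt2$. The inverse Bargmann transform sends $p\in\cP_k$ to $p(a^+)\varphi_{0,k}$, where $z_{\alpha i}$ is paired with $x_{\alpha i}$ and $w_i$ with $t_i$. It is an $\OO(n)$-equivariant bijection $\cP_k\to\cP(V^k)$ which carries multiplication by a variable to $a^+$ and differentiation to $a^-$. Since $x\,\partial/\partial t+t\,\partial/\partial x=a_x^-a_t^--a_x^+a_t^+$, our complex becomes
\begin{equation}\label{d}
C^\ell=\big(\ext{\ell}\mathfrak{p}^*\otimes\cP_k\big)^K,\qquad d=\sum_\alpha A_\alpha(q_\alpha^*-q_\alpha),\qquad q_\alpha^*=\sum_i\frac{\partial^2}{\partial z_{\alpha i}\,\partial w_i}.
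\end{equation}

Give $\ext{\bullet}\mathfrak{p}^*\otimes\cP_k$ the usual $\OO(n)$-invariant Hermitian inner product. The elements $z^aw^b\omega_I$, with $a,b$ multi-indices and $I\subset\{1,\ldots,n\}$, form an orthogonal basis and have squared norms $a!\,b!$. The adjoint of multiplication by a variable is differentiation in that variable, so $q_\alpha^*$ is the adjoint of $q_\alpha$. The grading by polynomial degree is orthogonal, with finite-dimensional pieces.

\subsection{The invariants}\label{invariants}
We use the First Main Theorem for the orthogonal group, \cite{W}, Theorem 2.9.A, in the following form. An $\OO(n)$-invariant polynomial in finitely many vectors of $\R^n$ is a polynomial in their inner products. A polynomial that transforms by the character $\det$ is a linear combination, with $\OO(n)$-invariant coefficients, of determinants of $n$ of the vectors. Splitting a $K$-invariant according to the action of $\OO(n)/K$, we obtain
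\begin{equation}\label{fft}
\cP_k^K=\cS_k\quad\text{if }k<n,\qquad\qquad \cP_n^K=\cS_n\oplus\cS_n\det Z .
\end{equation}

\section{A formula for the Laplacian}

Define
\[
D=\sum_\alpha A_\alpha q_\alpha,\qquad\text{so that}\qquad D^*=\sum_\alpha A_\alpha^*q_\alpha^* .
\]
The operator $D$ is multiplication by the invariant $1$-form $\sum_\alpha q_\alpha\omega_\alpha$. Hence $D^2=0$, and both $D$ and $D^*$ preserve $C$. Note that $D$ raises polynomial degree by two, while $d+D$ lowers it by two.

\begin{defn}
A cochain $\psi\in C^\ell$ is \emph{harmonic} if $D\psi=0$ and $D^*\psi=0$. We denote the space of such cochains by $\cH^\ell$.
\end{defn}

The homogeneous components of a harmonic cochain are harmonic. In each polynomial degree $\ker D^*$ is the orthogonal complement of the image of $D$, and therefore
\begin{equation}\label{decomp}
C^\ell\cap\ker D=\cH^\ell\oplus DC^{\ell-1}.
\end{equation}

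\begin{prop}\label{formula}
Equation \eqref{W} holds for all $\psi\in\ext{\ell}\mathfrak{p}^*\otimes\cP_k$.
\end{prop}

\begin{proof}
From $A_\alpha A_\beta^*=\delta_{\alpha\beta}-A_\beta^*A_\alpha$ we get
\[
DD^*+D^*D=\sum_\alpha q_\alpha q_\alpha^*+\sum_{\alpha,\beta}A_\beta^*A_\alpha\,[q_\beta^*,q_\alpha].
\]
The Leibniz rule gives
\[
[q_\beta^*,q_\alpha]=\sum_i\frac{\partial}{\partial z_{\beta i}}\circ z_{\alpha i}+\delta_{\alpha\beta}\sum_i w_i\frac{\partial}{\partial w_i}.
\]
Let $\Phi_i=\sum_\alpha A_\alpha z_{\alpha i}$ be the operator $\varphi^{(i)}\wedge{}$. Its adjoint is $\Phi_i^*=\sum_\beta A_\beta^*\,\partial/\partial z_{\beta i}$. Since $\sum_\alpha A_\alpha^*A_\alpha$ acts on $\ell$-forms by the scalar $n-\ell$, substitution yields
\[
DD^*+D^*D=\sum_\alpha q_\alpha q_\alpha^*+\sum_i\Phi_i^*\Phi_i+(n-\ell)\sum_i w_i\frac{\partial}{\partial w_i}.
\]
Apply this to $\psi$ and take the inner product with $\psi$.
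\end{proof}

\begin{cor}\label{harmonic}
\hfill
\begin{enumerate}
\item Every harmonic cochain $\psi$ satisfies $d\psi=0$.
\item For $\ell<n$, a cochain $\psi\in C^\ell$ is harmonic if and only if it is independent of $w$ and $\varphi^{(i)}\wedge\psi=0$ for all $i$.
\item For $f\in\cP_k^K$, the cochain $f\vol$ is harmonic if and only if $f$ is orthogonal to the ideal $\cI=(q_1,\ldots,q_n)$ of $\cP_k$.
\end{enumerate}
\end{cor}

\begin{proof}
All terms on the right of \eqref{W} are nonnegative, so $\psi$ is harmonic exactly when they all vanish. In that case $q_\alpha^*\psi=0$ for all $\alpha$, and \eqref{d} gives $d\psi=-D\psi=0$. This proves (1). It also proves (2), because the $q_\alpha^*$ annihilate anything independent of $w$. For $\ell=n$ only the first sum is present, and $q_\alpha^*f=0$ means that $f\perp q_\alpha\cP_k$. This proves (3).
\end{proof}

\section{The passage from harmonic cochains to cohomology}\label{hodgesection}

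Theorem \ref{hodge} will follow from the next lemma.

\begin{lem}\label{induction}
If $\psi\in C^\ell$ and $d\psi$ is harmonic, then $\psi\in\cH^\ell+dC^{\ell-1}$.
\end{lem}

\begin{proof}
We argue by induction on the polynomial degree $m$ of $\psi$, the case $\psi=0$ being trivial. Let $\psi_m$ be the leading term of $\psi$. The component of $d\psi$ of degree $m+2$ is $-D\psi_m$. It is harmonic and lies in the image of $D$, so it is zero by \eqref{decomp}. By \eqref{decomp} again, $\psi_m=h+D\eta$, with $h\in\cH^\ell$ homogeneous of degree $m$ and $\eta\in C^{\ell-1}$ homogeneous of degree $m-2$. Then $\psi'=\psi-h+d\eta$ has degree less than $m$, and $d\psi'=d\psi$ by Corollary \ref{harmonic}(1). The induction hypothesis applies to $\psi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
Corollary \ref{harmonic}(1) gives a map $\cH^\ell\to H^\ell$. The lemma, applied to cocycles, shows that it is surjective. If a coboundary $d\psi$ is harmonic, the lemma shows that $\psi$ is a cocycle, so $d\psi=0$. Hence the map is injective.
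\end{proof}

\section{The computation of $\cH^\ell$ for $\ell<n$}

\begin{prop}\label{low}
Let $\ell<n$. Then $\cH^\ell=\cR_k\varphi_k$ if $\ell=k$, and $\cH^\ell=0$ otherwise.
\end{prop}

\begin{proof}
Since $\varphi^{(i)}\wedge\varphi_k=0$, Corollary \ref{harmonic}(2) shows that $\cR_k\varphi_k\subset\cH^k$ when $k<n$.

Conversely, let $\psi\in\cH^\ell$. By the same corollary, $\psi$ is a $K$-equivariant polynomial map $Z\mapsto\psi(Z)\in\ext{\ell}\C^n$ with $z_i\wedge\psi(Z)=0$ for all $i$. Let $Z$ be a real matrix of maximal rank $r=\min(k,n)$; such matrices are Zariski dense. Choose an orthonormal basis $u_1,\ldots,u_n$ of $\R^n$ whose first $r$ vectors span the column space of $Z$, and expand $\psi(Z)=\sum_I a_Iu_I$ in the corresponding basis of $\ext{\ell}\C^n$.

Suppose $a_I\neq0$. Since $u_i\wedge\psi(Z)=0$ for $i\leq r$, the set $I$ contains $\{1,\ldots,r\}$. Since $\ell<n$, it omits some $\beta$, necessarily with $\beta>r$. If $I$ contained an index $\alpha>r$, the element of $K$ that changes the signs of $u_\alpha$ and $u_\beta$ alone would fix $Z$, hence $\psi(Z)$, while changing the sign of $u_I$. This is impossible, so $I=\{1,\ldots,r\}$. Thus $\psi=0$ unless $\ell=r$, that is, unless $\ell=k<n$. In that case $\psi(Z)$ is a multiple of $\varphi_k(Z)$.

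Now assume $\ell=k<n$. Write $\psi=\sum\psi_I\omega_I$ and $\varphi_k=\sum\Delta_I\omega_I$, where the $\Delta_I$ are the $k\times k$ minors of $Z$. We have just shown that $\psi_I\Delta_J=\psi_J\Delta_I$ for all $I,J$. The minors are irreducible and pairwise nonproportional, and there are at least two of them. Hence $\Delta_I$ divides $\psi_I$, and $\psi=f\varphi_k$ for a polynomial $f$ in $Z$. As $\psi$ and $\varphi_k$ are $K$-invariant, so is $f$, and \eqref{fft} gives $f\in\cR_k$.
\end{proof}

\section{The computation of $\cH^n$}

The ideal $\cI$ is homogeneous and $\OO(n)$-stable, so $\cP_k=\cI\oplus\cI^\perp$ as $\OO(n)$-modules. Let $f\mapsto f^\circ$ be the projection onto $\cI^\perp$. By Corollary \ref{harmonic}(3) we have, for every $k$,
\begin{equation}\label{top}
\cH^n=(\cI^\perp)^K\vol\cong(\cP_k/\cI)^K\vol .
\end{equation}
It remains to make this explicit for $k\leq n$, which we do in two lemmas.

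\begin{lem}\label{even}
The intersection $\cI\cap\cS_k$ is the ideal $(c_1,\ldots,c_k)$ of $\cS_k$. Hence $f\mapsto f^\circ$ induces an isomorphism $\cS_k/(c_1,\ldots,c_k)\to\cI^\perp\cap\cS_k$.
\end{lem}

\begin{proof}
Each $c_j$ lies in $\cI$ by \eqref{qc}. Conversely, let $f=\sum_\alpha g_\alpha q_\alpha\in\cS_k$. Introduce one more vector variable $y$ and set $F(Z,w,y)=\sum_\alpha g_\alpha y_\alpha$, so that $f=F(Z,w,Zw)$. Average $F$ over $\OO(n)$, acting on both $Z$ and $y$. This preserves the last equation, because $f$ is invariant. Now $F$ is invariant and linear in $y$, so the First Main Theorem gives $F=\sum_j s_j\,(z_j,y)$ with $s_j\in\cS_k$. Setting $y=Zw$, we find $f=\sum_j s_jc_j$. The second statement follows by taking $\OO(n)$-invariants in $\cP_k=\cI\oplus\cI^\perp$.
\end{proof}

\begin{lem}\label{odd}
If $k=n$, then $\cI^\perp\cap\cS_n\det Z=\cR_n\det Z$.
\end{lem}

\begin{proof}
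We have $\cS_n\det Z=\cR_n\det Z\oplus\sum_i w_i\cS_n\det Z$. The first summand lies in $\cI^\perp$, since every element of $\cI$ vanishes at $w=0$. The second lies in $\cI$, since the $q_\alpha$ are the entries of $Zw$ and Cramer's rule gives $w_i\det Z\in\cI$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Theorem \ref{hodge} we have $H^\ell\cong\cH^\ell$. Proposition \ref{low} gives all the assertions for $\ell<n$, and there are no cochains for $\ell>n$. Let $\ell=n$. If $k>n$, the assertion is \eqref{top}. If $k<n$, then $(\cI^\perp)^K=\cI^\perp\cap\cS_k$ by \eqref{fft}, and Lemma \ref{even} applies. If $k=n$, the two summands in \eqref{fft} are the eigenspaces of a reflection in $\OO(n)$, which preserves $\cI^\perp$. Since $(\det Z)\vol=\varphi_n$, Lemmas \ref{even} and \ref{odd} give
\[
\cH^n=\cR_n\varphi_n\oplus(\cI^\perp\cap\cS_n)\vol\cong\cR_n\varphi_n\oplus\cS_n/(c_1,\ldots,c_n)\,\vol .
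\]
This completes the proof. \qed

\medskip

We end with two remarks on representatives, which are not needed for the proof.

\begin{rmk}\label{lifts}
The quotient rings in Theorem \ref{main} must be read through a choice of lifts, or through leading terms as in \cite{BMR}. For example, if $n=k=1$ then $d(zw)=(1-z^2w^2)\vol$, so the element $z^2w^2$ of $(c_1)$ gives the nonzero class $[\vol]$. However, any homogeneous lifts will do. If $f\in\cP_k^K$ has leading term $f_m$ of degree $m$, the proof of Lemma \ref{induction} shows that the harmonic representative of $[f\vol]$ is $f_m^\circ\vol$ plus terms of degree less than $m$. So if the residues of homogeneous invariants $f_\nu$ form a basis of $(\cP_k/\cI)^K$, the classes $[f_\nu\vol]$ form a basis of $H^n$. The same is true of the classes $[f_\nu(x,t)\varphi_{0,k}\vol]$ formed in $\cP(V^k)$, because the Bargmann transform of $f_\nu(x,t)\varphi_{0,k}$ has leading term a nonzero multiple of $f_\nu$.
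\end{rmk}

\begin{rmk}
For $k\leq n$, the space $\cR_k\varphi_k$ consists of all $\OO(n)$-invariant $k$-cochains that are independent of $w$. For $k=n$ this follows from \eqref{fft}. For $k<n$, repeat the proof of Proposition \ref{low}, using the reflections in $u_{k+1},\ldots,u_n$ to see that only $I=\{1,\ldots,k\}$ occurs. The Bargmann transform identifies $\C[x_{\alpha i}]\varphi_{0,k}$ equivariantly with $\C[z_{\alpha i}]$. Hence $\cR_k\varphi_k$ is the same space whether the products are formed in $\cP_k$ or pointwise in $\cP(V^k)$.
\end{rmk}

\end{document}
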